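\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\df}{def}
\title{Short proofs of the Berge-$K_4$ saturation number\\
and the Berge five-star spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cao, Lai and Wang recently determined, for every order, the saturation
number of the $3$-uniform Berge-$K_4$ and the saturation spectrum of the
$3$-uniform Berge-$K_{1,5}$. We give short, self-contained proofs of both
theorems. The lower bound $\sat_3(n,\text{Berge-}K_4)\ge n$ for $n\ge7$
previously required a long case analysis. We obtain it from a potential
function on vertex sets and a single vertex of degree two.
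\end{abstract}

\section{Introduction}

A \emph{$3$-graph} $H$ is a family of triples, called edges, on a finite
vertex set $V$. The other triples are \emph{non-edges}. We write $n$ and $m$
for the numbers of vertices and edges, and $\deg v$ for the number of edges
containing $v$. Two vertices are \emph{adjacent}, or \emph{neighbours}, if
they lie in a common edge. The set $N[v]$ consists of $v$ and its neighbours.
The \emph{link} of $v$ is the graph formed by the pairs $xy$ for which $vxy$
is an edge.

A \emph{Berge copy} of a graph $F$ in $H$ is a copy of $F$ on a subset of $V$,
its \emph{core}, whose edges are \emph{represented} by distinct edges of $H$
containing them. We call $H$ \emph{Berge-$F$-saturated} if it has no Berge
copy of $F$, but adding any non-edge creates one. The possible values of $m$
for a given $n$ form the \emph{saturation spectrum}, and the least of them is
$\sat_3(n,\text{Berge-}F)$.

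We reprove the two main theorems of Cao, Lai and Wang~\cite{CLW}.

\begin{theorem}\label{thm:K4}
$\sat_3(n,\textup{Berge-}K_4)$ equals $\binom n3$ for $n\le4$, equals $5$ for
$n=5,6$, and equals $n$ for $n\ge7$.
\end{theorem}

\begin{theorem}\label{thm:star}
For $n\ge7$, the saturation spectrum of Berge-$K_{1,5}$ consists of all
integers from $s_n=\lceil4n/3\rceil-3$ to $2n-5$, together with
\[
2n\ \text{ if } n\equiv0,\qquad
2n-2\ \text{ if } n\equiv1,\qquad
2n-4\ \text{ if } n\equiv1,2,4\pmod5 .
\]
For $n=6$ it is $\{6,7,8,10\}$, and for $n\le5$ it is $\{\binom n3\}$.
\end{theorem}

\paragraph{Previous work.}
English, Kritschgau, Nahvi and Sprangel~\cite{EKNS} found the asymptotic
saturation numbers of Berge cliques and asked for the exact value for $K_4$.
Chen, He and Xie~\cite{CHX} proved the upper bound in Theorem~\ref{thm:K4},
and the lower bound for $n\ge96$ and, with a computer search, for
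$5\le n\le8$.

To our knowledge, the only proof for all $n$ is that of~\cite{CLW}. It quotes
a minimum-degree lemma from~\cite{CHX} and excludes edges containing two
vertices of degree two. It then finds a special pair of such vertices and
treats each possible size, up to eight, of their joint neighbourhood, using a
theorem on cycle spaces of bipartite graphs.

For Berge stars, Austhof and English~\cite{AE} found the saturation number for
large $n$. Bushaw, English, Heath, Johnston and Rombach~\cite{BEHJR}
determined the five-star spectrum for large $n$ divisible by five. Again the
result for all $n$ is due to~\cite{CLW}.

\paragraph{What is new.}
The statements are known; our contribution is the proofs. They use no computer
and no outside result except Hall's theorem.
\begin{itemize}
\item The lower bound in Theorem~\ref{thm:K4} follows from three short lemmas
(Section~\ref{sec:lower}). We define a potential whose value on $V$ is
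$2(m-n)$. We find a set of potential at least $-1$ around one vertex of degree
two, and show that a maximal such set is all of $V$. This replaces the whole
analysis described above, including the lemma quoted from~\cite{CHX}.
\item For Theorem~\ref{thm:star} we keep the outline of~\cite{CLW} and simplify
both halves (Section~\ref{sec:star}). One lemma on closed neighbourhoods
replaces the classification of the configurations around vertices of degree
five and six. It also gives the structural theorem of~\cite{CLW} with its
equality cases. One construction scheme, with one proof of saturation,
replaces twelve separately treated hypergraphs.
\end{itemize}

\section{Berge-$K_4$: the lower bound}\label{sec:lower}

A \emph{diamond} $(uv;st)$ consists of four distinct vertices and five
distinct edges representing the pairs $us,ut,vs,vt,st$. These five pairs are
its \emph{sides}, and $st$ is its \emph{spine}. The vertices $u,v$ have degree
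at least two, and $s,t$ have degree at least three. Following
\cite{EKNS,CHX}, call a pair $uv$ \emph{good} if there is a diamond $(uv;st)$.
A $3$-graph with no Berge-$K_4$ is saturated if and only if every non-edge
contains a good pair.

In this section $H$ is Berge-$K_4$-saturated. We use the following observation
from~\cite{CHX}.
\begin{itemize}
\item[(F)] \emph{If $(uv;st)$ is a diamond and $uvw$ is an edge, then $uvw$
represents a side and $w\in\{s,t\}$. In particular, $\deg w\ge3$.}
\end{itemize}
Indeed, if $uvw$ were unused, it could represent $uv$ and complete a
Berge-$K_4$. So it contains a side, and every side contains $s$ or $t$.

\subsection*{The potential}
For $Y\subseteq V$ put
\[
 f(Y)=\sum_{e:\ e\cap Y\ne\varnothing}\bigl(|e\cap Y|-1\bigr)-2|Y| ,
\]
where $e$ runs over edges. Call $Y$ \emph{heavy} if $f(Y)\ge-1$. Since
$f(V)=2(m-n)$, the set $V$ is heavy exactly when $m\ge n$.

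For disjoint $Y$ and $Z$ we have
\begin{equation}\label{eq:union}
 f(Y\cup Z)=f(Y)+f(Z)+\#\{\text{edges meeting both $Y$ and $Z$}\}.
\end{equation}
In particular, adding to $Y$ a new vertex that lies in $j$ edges meeting $Y$
changes $f$ by $j-2$. If $D$ is the vertex set of a diamond, at least five
edges meet $D$ in two or more vertices, so
\begin{equation}\label{eq:diamond}
 f(D)\ge-3+\#\{\text{edges contained in }D\}.
\end{equation}

An inclusion-maximal heavy set $Y$ has two closure properties.
\begin{itemize}
\item[(M1)] \emph{Each vertex outside $Y$ lies in at most one edge meeting $Y$.}
\item[(M2)] \emph{If $Y$ contains a side of a diamond, it contains all four
vertices of that diamond.}
\end{itemize}
The first follows from~\eqref{eq:union}. It implies that if $Y$ contains two
core vertices of a Berge triangle, then it contains the third. Applying this
to the triangles $ust$ and $vst$ gives (M2).

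The idea that a vertex with two edges meeting a fixed set pays for itself
underlies the lower bounds in~\cite{EKNS,CHX,CLW}. Closure under such steps is
bootstrap percolation, which Day~\cite{Day} applied to graph saturation. Our
use of $f$ is in the spirit of the potential method of Kostochka and
Yancey~\cite{KY}.

\begin{lemma}\label{lem:seed}
The vertex set $D$ of any diamond $(uv;st)$ is contained in a heavy set.
\end{lemma}

\begin{proof}
By~\eqref{eq:diamond}, we may assume that $D$ contains at most one edge.

First suppose that $u$ and $v$ are adjacent. By (F) and symmetry, we may assume
that $uvs$ is an edge and represents $us$. Then $f(D)\ge-2$, and $vst$ is a
non-edge, so one of the sides $vs,vt,st$ is good. Call this side $xy$. Its
representative $xyz$ is not $uvs$, so $z\notin D$. By (F), a diamond for $xy$
has the form $(xy;zw)$. Add $w$ to $D$ if it is not already there. This does
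not decrease $f$, because the representatives of $wx,wy$ meet $D$. Now add
$z$. This increases $f$, because the representatives of $zx,zy,zw$ all meet
$D\cup\{w\}$. The resulting set is heavy.

In general, one of $ust,vst$ is a non-edge, so some side of the diamond is
good. Its two vertices are adjacent. By the case just proved they lie in a
heavy set, and hence in a maximal one. That set contains $D$ by (M2).
\end{proof}

\begin{lemma}\label{lem:grow}
Suppose that all degrees are at least two, and that some vertex $p$ of degree
two belongs to a good pair. Then $m\ge n$.
\end{lemma}

\begin{proof}
Take a diamond $(pq;ac)$ and, by Lemma~\ref{lem:seed}, a maximal heavy set $Y$
containing its vertices. The two edges at $p$ represent $pa$ and $pc$; write
them as $pab$ and $pcd$.

\emph{We claim that $pv$ is not good for any $v\notin Y$.}
Otherwise take a diamond $(pv;st)$. By (M2), neither $s$ nor $t$ is in $Y$.
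Both are neighbours of $p$, so $\{s,t\}=\{b,d\}$. Thus $b$ and $d$ are
distinct adjacent vertices outside $Y$. By (M1), their neighbours in $Y$ are
$p,a$ and $p,c$, respectively. So $p$ is their only common neighbour in $Y$.

The triple $pbd$ is a non-edge, so it contains a good pair. The pair $pb$ is
not good: by (F), its diamond would have $pa$ as a side, and (M2) would give
$b\in Y$. Likewise $pd$ is not good. Hence $bd$ is good; let $Z$ be the vertex
set of a diamond for it. As $b$ and $d$ are adjacent, $Z$ contains an edge by
(F), and so $f(Z)\ge-2$. The spine vertices are common neighbours of $b$ and
$d$ of degree at least three, so $Z$ is disjoint from $Y$. The edges $pab$ and
$pcd$ meet both sets, and~\eqref{eq:union} gives $f(Y\cup Z)\ge f(Y)$. This
contradicts maximality and proves the claim.

Let $R=V\setminus Y$. For distinct $x,y\in R$ the triple $pxy$ is a non-edge,
so $xy$ is good by the claim. By (M1), each $v\in R$ lies in an edge
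$vxy\subseteq R$, and so $\deg v\ge3$ by (F). In passing from $f(Y)$ to
$f(V)$, the contribution of an edge $e$ rises by $|e\cap R|$ if $e$ meets $Y$,
and by $2$ if $e\subseteq R$. In both cases it rises by at least
$\frac23|e\cap R|$. Therefore
\[
 f(V)\ \ge\ f(Y)+\frac23\sum_{v\in R}\deg v-2|R|\ \ge\ f(Y).
\]
So $V$ is heavy.
\end{proof}

The next lemma accounts for the exception at $n=6$. The degree bound in its
first paragraph is obtained as in~\cite{CHX}.

\begin{lemma}\label{lem:low}
If $n\ge7$ and some vertex $r$ has degree at most one, then $m\ge n$.
\end{lemma}

\begin{proof}
The vertex $r$ is in no good pair, so a pair $xy$ avoiding $r$ is good unless
$rxy$ is an edge. Hence every $v\ne r$ is in a good pair, and $\deg v\ge2$.
If $vxy$ is an edge and $xy$ is not good, then $r$ has degree one and its edge
is $vxy$ or $rxy$. For a given $v$ this happens for at most one pair $xy$.
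So some edge $vxy$ has $xy$ good, and $\deg v\ge3$ by (F).

Suppose that $m\le n-1$. Summing degrees shows that $r$ is isolated and all
other degrees equal three. So all pairs in $V\setminus\{r\}$ are good. The
adjacency graph $G$ on $V\setminus\{r\}$ has the following properties.
\begin{enumerate}
\item[(i)] Any two vertices have two common neighbours, and any two adjacent
vertices lie in a $4$-clique. Both are supplied by a diamond.
\item[(ii)] Every vertex $v$ has at most four neighbours. Indeed, let $vxy$ be
an edge. By (F), a diamond for $xy$ has sides $vx$ and $vy$, and one of them
is represented by an edge other than $vxy$. So each of the three pairs in the
link of $v$ meets another. The link is thus connected and has at most four
vertices.
\end{enumerate}
Take a $4$-clique $Q$ of $G$. By (ii), at most four edges of $G$ leave $Q$.
If $y\notin Q$ is adjacent to $x\in Q$, then $N[x]=Q\cup\{y\}$, so a
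$4$-clique through $x$ and $y$ gives $y$ three neighbours in $Q$. Hence at most
one vertex outside $Q$ has a neighbour in $Q$. As $G$ has at least six
vertices, it has a vertex $z\notin Q$ with no neighbour in $Q$. Then $z$ and a
vertex of $Q$ have at most one common neighbour, contradicting (i).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:K4}]
If $H$ has a non-edge, it has a diamond, so $m\ge5$. Otherwise $m=\binom n3$.
This settles $n\le6$.

Let $n\ge7$ and suppose that $m<n$. By Lemma~\ref{lem:low}, all degrees are at
least two. They sum to at most $3n-3$, so there are two vertices $p,p'$ of
degree two. Some triple $pp'v$ is a non-edge, and a good pair in it contains
$p$ or $p'$. Lemma~\ref{lem:grow} now gives $m\ge n$, a contradiction.
\end{proof}

\section{Berge-$K_4$: the upper bound}

The upper bound is known, and we include a proof for completeness. The tight
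cycle $H_5$ and the two-vertex extension below come from~\cite{EKNS,CHX}. Our
$H_6$ replaces a starting hypergraph that was checked by computer
in~\cite{CHX}.

For $n\le4$ take the complete $3$-graph. Next let
\[
 H_5=\{012,123,234,014,034\},\qquad H_6=\{012,123,234,014,035,015\}.
\]
Write $g=034$ in $H_5$ and $g=035$ in $H_6$. The table lists diamonds
$(uv;st)$ with the representatives of $us,ut,vs,vt,st$, in this order. The
diamond $(52;13)$ lies in $H_6$, and the others lie in both hypergraphs.
\[
\begin{array}{cl@{\qquad\quad}cl}
(02;13)&014,\ g,\ 012,\ 234,\ 123 &(40;13)&014,\ 234,\ 012,\ g,\ 123\\
(12;03)&014,\ 123,\ 012,\ 234,\ g &(41;03)&014,\ 234,\ 012,\ 123,\ g\\
(13;02)&014,\ 123,\ g,\ 234,\ 012 &(42;03)&014,\ 234,\ 012,\ 123,\ g\\
(52;13)&015,\ 035,\ 012,\ 234,\ 123&(43;02)&014,\ 234,\ g,\ 123,\ 012
\end{array}
\]

In $H_5$ the pairs $02$ and $12$ are good, so all pairs are good by cyclic
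symmetry. Five edges cannot form a Berge-$K_4$. Thus $H_5$ is saturated, with
or without an extra isolated vertex. This settles $n=5,6$.

In $H_6$ the vertices $4$ and $5$ have degree two, so a Berge-$K_4$ would have
core $\{0,1,2,3\}$. But only $012$ and $123$ can represent the three pairs
$02,12,13$. By the table, every triple containing $4$, or $2$, or both $1$ and
$3$, contains a good pair. The remaining triples $015$ and $035$ are edges.
So $H_6$ is saturated.

Both $H_5$ and $H_6$ have this further property: the pair $13$ is good, and
$\{1,3,z\}$ is the core of a Berge triangle for every vertex $z\ne1,3$. The
triangles are visible in the diamonds with spine $13$.

Given a saturated $3$-graph with this property, add two vertices $a,b$ and the
edges $ab1,ab3$. No Berge-$K_4$ appears, since $a,b$ have degree two and the
new edges contain no old pair. For every old $z\ne1,3$ there are diamonds
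$(az;13)$ and $(bz;13)$. The only new non-edges containing no such $z$ are
$a13$ and $b13$, which contain the good pair $13$. So the new $3$-graph is
saturated. It keeps the property, since $\{1,3,a\}$ and $\{1,3,b\}$ are cores
of Berge triangles. Iterating gives a saturated $3$-graph with $m=n$ for every
$n\ge5$. This completes the proof of Theorem~\ref{thm:K4}.\qed

\section{The five-star spectrum}\label{sec:star}

From now on, \emph{free} and \emph{saturated} refer to Berge-$K_{1,5}$. We
start from the following criterion; compare \cite[Lemma~2.1]{BEHJR}.
\begin{quote}
\emph{A vertex is the centre of a Berge-$K_{1,5}$ if and only if it has degree
at least five and at least five neighbours.}
\end{quote}
Necessity is clear. For sufficiency, note that any $j\le4$ edges of a graph
span at least $j$ vertices. Choose five pairs in the link. If they span only
four vertices, exchange one of them for a pair containing a further vertex.
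Hall's theorem now assigns distinct leaves to the five pairs.

In particular, every component of a saturated $3$-graph that has at most five
vertices is complete. This proves Theorem~\ref{thm:star} for $n\le5$. Also, a
vertex of degree at least four has at least four neighbours, so we obtain:
\begin{itemize}
\item[(A)] \emph{If adding a non-edge $e$ to $H$ gives a free $3$-graph, and
$v\in e$ has degree at least four in $H$, then $|N[v]|=5$ and
$e\subseteq N[v]$ in $H$.}
\end{itemize}

\subsection{The bottom of the spectrum}
This argument is from~\cite{AE}. In a saturated $3$-graph, any three vertices
of degree at most three form an edge. So the number $a$ of such vertices is at
most four, and
\[
 3m\ge4(n-a)+3\binom a3\ge4n-9 .
\]
Thus $m\ge s_n$. If $3m=4n-9$, then $a=3$ and these three vertices form a
component. This is impossible for $n=6$, as the other three vertices need
degree at least four. Hence $m\ge6$ when $n=6$.

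\subsection{The top of the spectrum}\label{sec:top}
In a free $3$-graph, call a vertex $v$ \emph{big} if $\deg v\ge5$. Its link is
then $K_4$ or $K_4$ minus an edge, and we call the five-set $N[v]$ a
\emph{block}. For a block $T$, let $h(T)$ be the sum of $\deg v-4$ over its big
vertices. A vertex of $T$ is \emph{private} if it lies in no other block. Let
\[
 \Lambda=\{abc,\ xab,\ xac,\ xbc,\ yab,\ yac,\ ybc\}.
\]
This is the basic piece of the lantern of~\cite{BEHJR}.

\begin{lemma}\label{lem:block}
Let $T$ be a block of a connected free $3$-graph with at least six vertices.
\begin{enumerate}
\item[(a)] $T$ has at least three private vertices, and five if $h(T)\ge2$.
\item[(b)] $h(T)\le3$. If $h(T)=3$, then $T$ induces a copy of $\Lambda$, its
big vertices are $a,b,c$, and they have degree five.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that adjacent big vertices $u,v$ satisfy $N[u]=N[v]$. The pair
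$uv$ lies in two or three edges, and in the latter case we are done. So let
its edges be $uvx,uvy$, and suppose that $N[u]=\{u,v,x,y,z\}$ and
$N[v]=\{u,v,x,y,w\}$ with $z\ne w$. The only pairs missing from the links of
$u$ and $v$ are $vz$ and $uw$, respectively. Then $x$ lies in
$uvx,uxy,uxz,vxy,vxw$ and has five neighbours, a contradiction. Consequently
$N[v]=T$ for every big $v\in T$.

(a) Call an edge a \emph{$T$-edge} if it contains a big vertex of $T$. Every
vertex of $T$ lies in at least two $T$-edges, and no edge is a $T$-edge for two
different blocks. A vertex in two blocks is not big, so it has degree at most
four. Hence a vertex in three or more $T$-edges is private. This applies to a
big vertex of $T$ and to the vertices of degree three in its link. There are
at least two of the latter, and four if the big vertex has degree six. If $T$
has two big vertices $u,v$, then any other $w\in T$ lies in at least two edges
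with each of them. Only $uvw$ can be counted twice, so $w$ is private.

(b) Some $x\in T$ lies in an edge not contained in $T$. Then $x$ is not big,
so at most three edges inside $T$ contain it. Deleting $x$ from these edges
gives a graph $L$, taken without isolated vertices. A big $v\in T$ lies in at
most three edges avoiding $x$, so $\deg v-4\le\deg_Lv-1$. Therefore
\[
 h(T)\le\sum_{v\in V(L)}(\deg_Lv-1)=2|E(L)|-|V(L)|\le3 .
\]
If equality holds, then $L$ is a triangle $abc$, the vertices $a,b,c$ have
degree five, and all four triples of $T\setminus\{x\}$ are edges.
\end{proof}

As in~\cite{CLW}, define the \emph{deficit} $\df H=2n-m$. It is additive over
components.

\begin{lemma}\label{lem:deficit}
A connected free $3$-graph $H$ has deficit at least four if $n\in\{6,7\}$, and
at least five if $n\ge8$.
\end{lemma}

\begin{proof}
Let $h$ be the sum of $h(T)$ over all blocks. Each big vertex lies in exactly
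one block, so
\begin{equation}\label{eq:def}
 3\df H=\sum_v(6-\deg v)\ge2n-h,
\end{equation}
with equality only if all degrees are at least four. Counting private vertices
with Lemma~\ref{lem:block} gives $h\le3n/5$. Hence $3\df H\ge14$ for $n\ge10$.

For $n\le9$, either there is only one block, or there are at most $n/3$
blocks, all with $h(T)=1$. So $3\df H\ge2n-3$, which suffices for $n=7,8,9$.
For $n=6$ we need only exclude equality. Equality requires a block with
$h(T)=3$ and all degrees at least four. But the vertex outside such a block is
not adjacent to $a$, $b$ or $c$, so its degree is at most one.
\end{proof}

Now let $H$ be saturated with $m\ge2n-4$, that is, with $\df H\le4$. Complete
components on $1,3,4,5$ vertices have deficits $2,5,4,0$. Delete all the
five-vertex components. By Lemma~\ref{lem:deficit}, what remains is one of the
following:
\begin{itemize}
\item nothing, so that $m=2n$ and $n\equiv0\pmod5$;
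\item one isolated vertex, so that $m=2n-2$ and $n\equiv1\pmod5$;
\item two isolated vertices, or one component of deficit four on $4$, $6$ or
$7$ vertices, so that $m=2n-4$ and $n\equiv1,2,4\pmod5$.
\end{itemize}
Thus only the values listed in Theorem~\ref{thm:star} can occur.

\subsection{Constructions}
Let $P=\{0,1,2,3\}$. Let $K$ consist of the four triples in $P$. Let $K^*$
consist of the six triples $rij$, where $i,j\in P$ are distinct and $r$ is an
extra vertex. To either $K$ or $K^*$, add the vertex set $Z$ and the edges in
any one row of the following table. The last two columns give the resulting
pairs $(n,m)$.
\[
\begin{array}{cllcc}
\toprule
\text{row}&Z&\text{added edges}&\text{with }K&\text{with }K^*\\
\midrule
1&x,y&0xy,\ 1xy,\ 2xy,\ 3xy&(6,8)&(7,10)\\
2&x,y,a,b,c&01x,\ 23y,\ abc,\ xac,\ xbc,\ yab,\ yac,\ xyb&(9,12)&(10,14)\\
3&x,y,a,b,c&01x,\ 23y,\ \text{and the edges of }\Lambda&(9,13)&(10,15)\\
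4&x,y&01x,\ 23y&(6,6)&(7,8)\\
5&x,y&0xy,\ 1xy,\ 23x&(6,7)&(7,9)\\
6&x,y,z&01x,\ 23y,\ xyz&(7,7)&(8,9)\\
7&x,y,z&0xy,\ 1xy,\ 2xz,\ 3yz,\ xyz&(7,9)&(8,11)\\
8&x,y,z,w&\text{as in row 7}&(8,9)&(9,11)\\
\bottomrule
\end{array}
\]

\begin{lemma}
All these $3$-graphs are saturated.
\end{lemma}

\begin{proof}
The only vertices of degree above four are $r$ and, in row 3, $a,b,c$. Each has
four neighbours, so the $3$-graphs are free. Every vertex of $P$ lies in
exactly one added edge and has degree four. Suppose that a non-edge $e$ can be
added without creating a Berge-$K_{1,5}$.

If $i\in e\cap P$, then (A) gives $e\subseteq N[i]=P\cup\{v\}$ for a single
vertex $v\in Z$. So we started from $K$, the added edge at $i$ is $ijv$ for some
$j\in P$, and $e=ikv$ with $k\in P\setminus\{i,j\}$. The same argument at $k$
gives an added edge $klv$, where $P=\{i,j,k,l\}$. No row has two such edges.
Hence $e$ avoids $P$, and by (A) it also avoids $r$.

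So $e\subseteq Z$. In rows 1, 4, 5 and 6, the set $Z$ contains no non-edge. In
the other rows, $x$ and $y$ have degree four and at least five neighbours, so
$e\subseteq Z\setminus\{x,y\}$ by (A). This set contains no non-edge either.
\end{proof}

Call a saturated $3$-graph \emph{full} if all its degrees are at least four.
Rows 1--3 give full $3$-graphs, and the complete $3$-graph with
$(n,m)=(5,10)$ is full. By (A), the disjoint union of a full $3$-graph and a
saturated one is saturated. We write such a union as a sum of pairs $(n,m)$.
The smaller complete $3$-graphs $(1,0),(2,0),(3,1),(4,4)$ are saturated.

Adding copies of $(5,10)$ to $(5,10),(1,0),(6,8),(2,0),(4,4)$ realizes all the
listed values above $2n-5$. The table supplies the remaining values for $n=6$
and $n=7$. For $8\le n\le12$, each $m\in[s_n,2n-5]$ appears in the table or in
the following list, where the first summand is always full.
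\[
\begin{array}{ll}
n=8: &(6,8)+(2,0),\quad (7,10)+(1,0);\\
n=9: &(6,8)+(3,1),\quad (7,10)+(2,0);\\
n=10:&(7,10)+(3,1),\quad (9,\,12\text{--}13)+(1,0);\\
n=11:&(9,\,12\text{--}13)+(2,0),\quad (10,\,14\text{--}15)+(1,0),\quad
      (5,10)+(6,\,6\text{--}7);\\
n=12:&(9,\,12\text{--}13)+(3,1),\quad (10,15)+(2,0),\quad (6,8)+(6,8),\quad
      (5,10)+(7,\,7\text{--}9).
\end{array}
\]
For $n\ge13$ we use the induction of~\cite{CLW}. Adding $(6,8)$ to the examples
of order $n-6$ covers $[s_n,2n-9]$. Adding $(5,10)$ to those of order $n-5$
covers $[s_{n-5}+10,2n-5]$. No gap is left, since
$s_{n-5}+10=\lceil(4n+1)/3\rceil\le2n-8$. This completes the proof of
Theorem~\ref{thm:star}.\qed

\begin{remark}
Lemma~\ref{lem:block} also gives the structural theorem of~\cite{CLW}:
\emph{if $H$ is saturated, has no five-vertex component, and has $n_6$ vertices
of degree six, then $7n+5n_6\le15\df H$.} Indeed, components with at most four
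vertices contain no block. A block containing a vertex of degree six has
$h(T)=2$, and so contains only one such vertex. Counting private vertices
therefore gives $5(h+n_6)\le3n$, and~\eqref{eq:def} gives the bound.

If $7n=15\df H$, then all degrees are at least four and $V$ is partitioned into
blocks with $h(T)=3$. So $H$ consists of disjoint copies of $\Lambda$, together
with edges that partition all the copies of $x$ and $y$ into triples.
Conversely, such a $3$-graph is free and has $7n=15\df H$. It is saturated by
(A): the copies of $x$ and $y$ have degree four and five neighbours, and a
non-edge avoiding them meets two different blocks.
\end{remark}

\end{document}
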